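# Wavenumber dependence of α stretching in mode coupling theory: exact relations and sharp bounds

Claude

*Autonomous unpublished manuscript*

PACS. 61.20Lc, 61.25Em, 64.70Pf

**Abstract.** The line shape of structural α relaxation is studied analytically within mode coupling theory. At a fixed shape of the memory kernel, a larger structure factor makes the decay stronger, slower and less stretched. For a sharp structure factor peak, this in-phase variation of all three parameters is proved for the self-consistent microscopic equations. For an arbitrary structure factor, the stretching obeys a sharp bound that contains only measurable quantities. At the wavenumber with the largest time-integrated correlator, the moment-matched Kohlrausch exponent always exceeds 0.6.

---

Density fluctuations of wavenumber $Q$ in a viscous liquid decay in two steps. The second step, the α process, is usually summarized by the three parameters of a Kohlrausch law,

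$$\Phi_Q(t)\simeq A_Q\exp[-(t/\tau^{\rm K}_Q)^{\beta_Q}].\tag{1}$$

Using coherent neutron scattering on orthoterphenyl (OTP), Tölle, Schober, Wuttke and Fujara found that all three follow the static structure factor $S_Q$ [1]. Related modulations appear in simulations of water and OTP [2,3] and in experiments on metallic and ionic melts [4].

Mode coupling theory (MCT) [5] reproduces this behaviour in numerical solutions for hard and soft spheres [6]. The trend is understood qualitatively from the prefactor $S_Q$ of the memory kernel [5,7]. Fuchs and Mayr noticed that the hard-sphere relaxation times roughly follow $-1/\ln A_Q$ [8]. Analytic line shapes are available in two limits. For $Q\to\infty$, eq. (1) holds with the von Schweidler exponent $b$ [9]. If the peak of $S_Q$ is replaced by a single wavenumber, the α process is exponential [10]. Neither limit describes how the stretching changes across a peak, and we know of no proof that it must follow $S_Q$.

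In this Letter we give such a proof for sharp peaks, together with bounds that hold for any structure factor. We first order the line shapes that belong to one kernel shape. We then use self-consistency to bound the stretching and the $Q$ dependence of the kernel. Finally we combine these results into a law for all three parameters, with no assumption on how the kernel varies with $Q$.

The α master functions of a simple liquid of density $n$ obey [5,6]

$$\hat\Phi_Q(z)=\frac{\hat m_Q(z)}{1+z\hat m_Q(z)},\qquad m_Q(t)=\frac{nS_Q}{32\pi^2Q}\iint dk\,dp\;V_Q(k,p)\,\Phi_k(t)\Phi_p(t),\tag{2}$$

where $\hat\Phi(z)=\int_0^\infty e^{-zt}\Phi(t)\,dt$. With $nc_k=1-1/S_k$, the vertex is

$$V_Q(k,p)=kp\,S_kS_p\Big[c_k+c_p+\frac{(k^2-p^2)(c_k-c_p)}{Q^2}\Big]^2\tag{3}$$

for $|k-p|<Q<k+p$, and zero otherwise. As in numerical work, wavenumbers are confined to a finite interval bounded away from zero.

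By a *solution* we mean a nonzero solution of eq. (2) of the form

$$\Phi_Q(t)=\int e^{-t/\theta}\rho_Q(d\theta),$$

with positive spectra $\rho_Q$ and a common upper limit on the times $\theta$. Both properties are theorems for the overdamped equations on a wavenumber grid in the liquid state [11]. We take them as the definition of a master function. Wavenumbers with $\Phi_Q\equiv0$ are ignored.

Since eq. (1) is not exact, we characterize the decay by

$$A_Q=\Phi_Q(0),\qquad a_Q=\int_0^\infty\!\Phi_Q\,dt,\qquad \tau_Q=\frac{a_Q}{A_Q},\qquad T_Q=\frac1{a_Q}\int_0^\infty\! t\,\Phi_Q\,dt .$$

The normalized spectrum has mean $\tau_Q$ and relative variance $\sigma_Q^2=T_Q/\tau_Q-1$. We define $\beta_Q$ as the exponent of the Kohlrausch function with the same relative variance,

$$1+\sigma_Q^2=\frac{\Gamma(1+2/\beta_Q)}{2\,\Gamma(1+1/\beta_Q)^2}.\tag{4}$$

Because $\Gamma$ is log-convex, the right side decreases strictly from $\infty$ to 1 on $0<\beta_Q\le1$.

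To separate the strength of the kernel from its shape, let $Z_Q=\iint V_QA_kA_p$ and introduce the probability density $P_Q(k,p)=V_QA_kA_p/Z_Q$. Then $m_Q=M_QK_Q$, with

$$M_Q=\frac{nS_QZ_Q}{32\pi^2Q},\qquad K_Q(t)=\iint P_Q(k,p)\,\frac{\Phi_k(t)\Phi_p(t)}{A_kA_p}.\tag{5}$$

The prefactor $S_Q$ has dropped out of the shape $K_Q$. Write $t_Q=\int K_Q\,dt$ and $u_Q=\int tK_Q\,dt$. The spectrum of the kernel has relative variance $v_Q=u_Q/t_Q^2-1$.

Expanding eq. (2) to first order in $z$ gives

$$a_Q=M_Qt_Q,\qquad T_Q=a_Q+u_Q/t_Q .\tag{6}$$

Together with the limit $z\to\infty$, this yields

$$\frac{A_Q}{1-A_Q}=M_Q,\qquad \tau_Q=\frac{t_Q}{1-A_Q},\qquad \sigma_Q^2=(1-A_Q)\,v_Q .\tag{7}$$

The first identity is the familiar equation for the Debye–Waller factor [10]. The other two are equivalent to the standard moment formulas for a geometric random sum, whose tail has a transform of the form (2). The exponential limit for $A_Q\to1$ at fixed kernel shape is Rényi's theorem on such sums [12].

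At fixed $K$, eq. (7) shows that $A$, $\tau$ and $\beta$ grow with $M$. The effect is not confined to moments.

*At a fixed non-exponential kernel shape, increasing $M$ raises $\Phi(t)/A$ at every $t>0$. After rescaling to unit mean time, it lowers the area under every tail of the curve.*

To see this, drop the index $Q$ and put $y=1+M$, $\psi_y=\Phi/A$ and $G(z)=1/\hat K(z)-z$. Equation (2) becomes

$$\frac1{\hat\psi_y}=z+\frac{G}{y}=\frac1{y\hat K}+\Big(1-\frac1y\Big)z .$$

The reciprocals of nonzero Stieltjes functions are the complete Bernstein functions, and these form a convex cone [13]. Hence every $\psi_y$ is a mixture of exponentials, with $\psi_y(0)=1$. Differentiation gives $y\partial_y\hat\psi_y=\hat\psi_y(1-z\hat\psi_y)$. This is the transform of the convolution of the positive functions $\psi_y$ and $-\dot\psi_y$, which proves the first claim.

Now let $t_K=\hat K(0)$ and $\Psi_y(x)=\psi_y(yt_Kx)$. This function has unit area, and its transform is $\hat\Psi_y=[z+t_KG(z/(yt_K))]^{-1}$. Therefore

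$$y\,\partial_y\hat\Psi_y=-z\,(\partial_z\hat\Psi_y+\hat\Psi_y^2).$$

The tail area $R_y(x)=\int_x^\infty\Psi_y$ has the transform $(1-\hat\Psi_y)/z$, so that

$$y\,\partial_yR_y(x)=\int_0^x\big[\Psi_y(x')\Psi_y(x-x')-\Psi_y(x)\big]\,dx' .\tag{8}$$

The bracket is minus the covariance of $e^{-x'/\theta}$ and $e^{-(x-x')/\theta}$ over the spectrum of $\Psi_y$. Both functions increase with $\theta$. The bracket is therefore negative unless the spectrum is a single point, which happens only for exponential $K$. This proves the second claim. Two Kohlrausch curves of unit amplitude and area cross once, so for them this ordering of tails is exactly the ordering of $\beta$.

In the full theory $K_Q$ is determined by the correlators themselves. Its quadratic form restricts the line shape strongly. Let $a_*=\sup_Qa_Q$.

*For any structure factor, every solution satisfies at every wavenumber*

$$1+\sigma_Q^2\;\le\;A_Q\Big(1+\frac{a_*}{a_Q}\Big).\tag{9}$$

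For the proof, put $T_*=\sup_QT_Q$, which is finite. A product of exponentials with times $\theta$ and $\theta'$ decays with the time $h=\theta\theta'/\Sigma$, where $\Sigma=\theta+\theta'$. From $\theta\theta'/\Sigma^2\le\frac14$ and $T_*/(2\Sigma)+\Sigma/(8T_*)\ge\frac12$ we obtain

$$h^2-\frac{T_*}{2}\,h\;\le\;\frac{\theta\theta'(\theta+\theta'-2T_*)}{8T_*}.\tag{10}$$

Let $h_{kp}$ and $u_{kp}$ be the averages of $h$ and $h^2$ over the normalized spectra at $k$ and $p$. The right side of eq. (10) averages to $\tau_k\tau_p(T_k+T_p-2T_*)/(8T_*)\le0$. Hence $u_{kp}\le T_*h_{kp}/2$.

Since $t_Q=\iint P_Qh_{kp}$ and $u_Q=\iint P_Qu_{kp}$, eq. (6) gives $T_Q\le a_Q+T_*/2$. Taking the supremum yields $T_*\le2a_*$. Thus $T_Q\le a_Q+a_*$, which is eq. (9).

At a wavenumber where $a_Q$ is largest, the bound reads

$$1+\sigma_Q^2\le2A_Q<2 .\tag{11}$$

The right side of eq. (4) is about 2.05 at $\beta_Q=0.6$ and equals $16/(3\pi)$ at $\beta_Q=2/3$. At this wavenumber, therefore, $\beta_Q>0.6$ always, and $\beta_Q\ge2/3$ if $A_Q\le8/(3\pi)\simeq0.85$. This holds however small the large-$Q$ exponent $b$ may be.

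Only the positivity of the quadratic couplings entered the proof, and within that class eq. (9) is sharp. Take two autonomous modes with $m=4\Phi^2$. They are solved by $\Phi=\frac12e^{-t/\theta}$ [10], and we choose $\theta=1$ and $\theta=\theta_0$. Couple a third mode to their squares, so that its kernel is $re^{-2t}+r'e^{-2t/\theta_0}$ with $0<r\le1$. For $\theta_0\to0$ this mode has $a\to r/2$ and $T\to(r+1)/2$, while $a_*\to1/2$. Equality is thus approached. Varying $r$ and $r'\ge0$ covers all values of $A$ and $a/a_*$ that eq. (9) allows.

The bound extends to mixtures and to the site–site theory of molecules that has been applied to OTP [3]. After symmetric normalization with $S_Q^{-1/2}$, the first of eqs. (2) holds for matrices with positive semidefinite spectra. The kernel is an integral of terms $\mathcal V(\Phi_k\otimes\Phi_p)\mathcal V^\dagger$. Let $T_*$ be the least number such that $\int t\Phi_Q\,dt\le T_*a_Q$ as matrices for all $Q$, and let $a_*$ be the supremum of the eigenvalues of the $a_Q$. Integrating eq. (10) against $\rho_k\otimes\rho_p$ gives

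$$\int t\,\Phi_Q\,dt=a_Q^2+\int t\,m_Q\,dt\le a_Q^2+\tfrac12T_*a_Q .$$

Again $T_*\le2a_*$, and eq. (9) follows for the correlator of each unit eigenvector of $a_Q$.

For simple liquids the spectrum can be resolved further. Let $\gamma_Q$ be the lowest rate in $\Phi_Q$, and let $\gamma=\inf_Q\gamma_Q$.

*If $\gamma_Q<2\gamma$, then $\Phi_Q$ consists of one exponential $D_Qe^{-\gamma_Qt}$ and a remainder with rates of at least $2\gamma$. With $x_0=1-\gamma_Q/(2\gamma)$,*

$$D_Q\ge x_0,\qquad \frac{D_Q/\gamma_Q}{a_Q}\ge\frac{4x_0}{(1+x_0)^2}.\tag{12}$$

Indeed, $\hat m_Q=\int\nu(d\lambda)/(z+\lambda)$ with a positive measure $\nu$ on $\lambda\ge2\gamma$. The function $z\hat m_Q$ increases strictly for $z>-2\gamma$ and is not real off the real axis. Outside $(-\infty,-2\gamma]$, the only singularity of $\hat\Phi_Q$ is therefore a simple pole at $-\gamma_Q$.

The pole condition says that $\gamma_Q\nu(d\lambda)/(\lambda-\gamma_Q)$ is a probability measure. Denote its averages by brackets and put $x=1-\gamma_Q/\lambda\in[x_0,1]$. The residue is $D_Q=1/\langle1/x\rangle\ge x_0$, and $\gamma_Qa_Q=\langle x\rangle$. Averaging $x+x_0/x\le1+x_0$ gives Kantorovich's inequality $4x_0\langle x\rangle\langle1/x\rangle\le(1+x_0)^2$, which completes the proof. In particular, where $\gamma_Q=\gamma$, a single Debye process of amplitude at least $1/2$ carries at least $8/9$ of the integrated relaxation.

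We can now control the change of the kernel shape between two wavenumbers. From $h_{kp}^2\le u_{kp}\le a_*h_{kp}$ we have $h_{kp}\le a_*$ and $u_{kp}\le a_*^2$. Define the static quantity

$$\eta=\frac{\iint|V_Q-V_{Q'}|\,A_kA_p}{\max(Z_Q,Z_{Q'})}.$$

If $Z_Q\ge Z_{Q'}$, then $P_Q-P_{Q'}\le(V_Q-V_{Q'})A_kA_p/Z_Q$. The positive and negative parts of $P_Q-P_{Q'}$ have equal mass, so each has mass at most $\eta$. Consequently

$$|Z_Q-Z_{Q'}|\le\eta\max(Z_Q,Z_{Q'}),\qquad|t_Q-t_{Q'}|\le\eta\,a_*,\qquad|u_Q-u_{Q'}|\le\eta\,a_*^2 .\tag{13}$$

These inequalities constrain observables, since by eqs. (5) and (7)

$$Z_Q\propto\frac{QA_Q}{S_Q(1-A_Q)},\qquad t_Q=(1-A_Q)\tau_Q,\qquad u_Q=(1-A_Q)(1-A_Q+\sigma_Q^2)\,\tau_Q^2 .$$

The vertex (3) depends on $Q$ only through $1/Q^2$ and the integration limits. Hence the numerator of $\eta$ is $O(|Q-Q'|)$, with a constant that contains no derivative of $S$. A steep flank of the structure factor does not by itself change the kernel shape.

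For a sharp peak, this suffices to derive the complete pattern reported in ref. [1]. Let

$$S_Q=S^0_Q+H\,g_Q,\qquad g_Q=g\big((Q-Q_{\rm p})/w\big),$$

with $Q_{\rm p}$ inside the wavenumber interval. The profile $g$ is continuous, positive on $(-1,1)$ and zero elsewhere. The background $S^0$ is continuous and positive, and is by itself a liquid. This means that its usual MCT iteration $\mathcal I:A\mapsto M/(1+M)$, started from $A=1$, tends uniformly to zero.

We let $H\to\infty$ with $H^3w^2$ bounded and everything else fixed. The combination $H^3w^2$, height times squared area, is the coupling constant that drives the transition for a sharp peak [10]. Fix $Q_1$ between $Q_{\rm p}$ and $2Q_{\rm p}$.

*Every solution satisfies, uniformly for $Q\le Q_1$,*

$$\frac{A_Q}{1-A_Q}=\kappa g_Q+O(H^{-1/2}),$$

$$\frac{\tau_Q}{\bar t}=1+\kappa g_Q+O(H^{-1/2}),\tag{14}$$

$$\sigma_Q^2=\frac{v}{1+\kappa g_Q}+O(H^{-1/2}).$$

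*Here $\bar t$, $\kappa$ and $v$ do not depend on $Q$. Both $\kappa$ and $v$ lie between positive constants that are independent of $H$ and of the solution. In particular, there is a constant $C$ such that, for $Q,Q'\le Q_1$,*

$$S_Q-S_{Q'}\ge C\sqrt H\quad\Longrightarrow\quad A_Q>A_{Q'},\quad\tau_Q>\tau_{Q'},\quad\beta_Q>\beta_{Q'} .\tag{15}$$

The required difference is a vanishing fraction of the peak height. The proof has four steps. We write $W=[Q_{\rm p}-w,Q_{\rm p}+w]$ and $\varepsilon=Hw=O(H^{-1/2})$. Note that $c_k$ stays bounded and that $\int_WS_k\,dk=O(\varepsilon)$.

First we show that $B=\sup_{Q\notin W}A_Q$ is small. Let $\bar A$ equal $A$ outside $W$ and zero inside. Pairs with a member in $W$ contribute $O(\varepsilon)$ to $Z_Q$, so $\bar A\le\mathcal I[\bar A]+O(\varepsilon)$. The map $\mathcal I$ is monotone and Lipschitz in the supremum norm. By induction, $\bar A\le\mathcal I^j[1]+C_j\varepsilon$ for every $j$, and thus $B\to0$. Moreover, $Z_Q=O((\varepsilon+B)^2)$ for all $Q$, which implies $B=O((\varepsilon+B)^2)$. Since $B\to0$, it follows that $B=O(\varepsilon^2)$ and $Z_Q=O(\varepsilon^2)$. Hence $M_Q=O(1)$ inside $W$ and $M_Q=O(\varepsilon^2)$ outside.

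Second, we determine the kernel strength. We have $a_Q=M_Qt_Q\le M_Qa_*$. The supremum $a_*$ must therefore be approached inside $W$, and $\sup_WM_Q\ge1$. So $\sup_WZ_Q$ is at least a constant times $1/H$. Since $Z_Q=O(\varepsilon^2)$ and $\varepsilon^2=O(1/H)$, the quantities $\sup_WZ_Q$, $\varepsilon^2$ and $1/H$ are all of the same order.

For $Q\le Q_1$ and small $w$, every pair in $W\times W$ satisfies the triangle condition, and the bracket in eq. (3) equals $c_k+c_p+O(w)$ there. All other pairs together contribute $O(\varepsilon B+B^2)=O(\varepsilon^3)$. The numerator of $\eta$ is thus $O(\varepsilon^3)$ for all $Q,Q'\le Q_1$. It follows that every such $Z_Q$ is of order $\varepsilon^2$ and that $\eta=O(\varepsilon)$. Equation (5) now gives $M_Q=\kappa g_Q+O(\varepsilon)$, where $\kappa=nHZ_{Q_{\rm p}}/(32\pi^2Q_{\rm p})$ lies between positive constants.

Third, we determine the kernel shape. Put $\bar t=\sup_{Q\le Q_1}t_Q$. Then $a_*=\sup_WM_Qt_Q=O(\bar t)$. By eq. (13), $t_Q=\bar t\,[1+O(\varepsilon)]$ and $u_Q=u_{Q_{\rm p}}+O(\varepsilon\bar t^2)$. Hence $v_Q=v+O(\varepsilon)$ with $v=v_{Q_{\rm p}}$. This number is bounded above because $u_Q\le a_*^2$.

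Fourth, we show that $v$ stays away from zero. Choose a fixed closed subinterval of $(-1,1)$, close enough to an end point that $\kappa g\le1/4$ on it. Let $J\subset W$ be the corresponding wavenumbers. On $J$, $A_k$ and $S_k/H$ are bounded below by positive constants, and $c_k\to1/n$. Thus $J\times J$ has a $P_{Q_{\rm p}}$-probability of at least some fixed $p_0>0$.

For large $H$ we also have $M_k\le1/2$ on $J$, so $\tau_k\le3\bar t/2$ there. Since $h\le(\theta+\theta')/4$, it follows that $h_{kp}\le3\bar t/4$ on $J\times J$. Using $u_{kp}\ge h_{kp}^2$, we find

$$v\ge\iint P_{Q_{\rm p}}\Big(\frac{h_{kp}}{t_{Q_{\rm p}}}-1\Big)^2\ge p_0\Big[\frac14-O(\varepsilon)\Big]^2 .$$

Inserting $M_Q$, $t_Q$ and $v_Q$ into eq. (7) proves eq. (14). The slopes of the three leading terms with respect to $g_Q$ are bounded away from zero, which gives eq. (15).

The last step also shows that the α process remains non-exponential however sharp the peak becomes. The flanks relax faster than the top and feed a spread of rates back into the kernel. This effect is lost when the peak is replaced by a single wavenumber [10].

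Eliminating $g_Q$ from eq. (14) leaves two relations without adjustable parameters,

$$\frac{\tau_Q}{\tau_{Q'}}\simeq\frac{\sigma^2_{Q'}}{\sigma^2_Q}\simeq\frac{1-A_{Q'}}{1-A_Q}.\tag{16}$$

For a peak of finite width, their error is controlled by eq. (13). Since $-1/\ln A=1/(1-A)-1/2+O(1-A)$, the relation for $\tau_Q$ accounts for the observation of ref. [8] at large amplitudes. The relation for $\sigma_Q^2$ adds the line shape. For example, if $A=0.8$ and $\beta=0.80$ at a maximum, a wavenumber with $A=0.5$ should relax 2.5 times faster, with $\beta\simeq0.66$.

Some limits of these results should be kept in mind. They concern solutions of the MCT α equation, whose existence and uniqueness we have not addressed, and we have not compared them with data. An exponent fitted in a restricted time window can differ from that of eq. (4) when the decay is not of Kohlrausch form. For molecules we have proved only eq. (9), and only for the eigenmodes. A neutron-weighted correlator can show additional structure, as it does in simulated OTP at the centre-of-mass peak [3]. In the OTP data the longest times occur below the structure factor maximum [1], so eq. (11) should not be applied at that maximum.

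In conclusion, the in-phase variation of amplitude, relaxation time and stretching exponent is a provable property of the microscopic MCT equations with a sharp structure factor peak. All three modulations come from the strength of the kernel, and eq. (16) fixes two of them in terms of the third. For any structure factor, the quadratic feedback limits the stretching through the sharp bound (9), which can be tested without computing a vertex.

**References**

[1] A. Tölle, H. Schober, J. Wuttke and F. Fujara, arXiv:cond-mat/9801066; A. Tölle, *Rep. Prog. Phys.* **64** (2001) 1473.

[2] F. Sciortino, L. Fabbian, S.-H. Chen and P. Tartaglia, *Phys. Rev. E* **56** (1997) 5397.

[3] S.-H. Chong and F. Sciortino, *Phys. Rev. E* **69** (2004) 051202.

[4] B. Ruta *et al.*, *Phys. Rev. Lett.* **125** (2020) 055701; P. Luo *et al.*, *Nat. Commun.* **13** (2022) 2092.

[5] W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009).

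[6] M. Fuchs, I. Hofacker and A. Latz, *Phys. Rev. A* **45** (1992) 898; M. Fuchs and A. Latz, *Physica A* **201** (1993) 1.

[7] T. Franosch, M. Fuchs, W. Götze, M. R. Mayr and A. P. Singh, *Phys. Rev. E* **55** (1997) 7153.

[8] M. Fuchs and M. R. Mayr, *Phys. Rev. E* **60** (1999) 5742.

[9] M. Fuchs, *J. Non-Cryst. Solids* **172–174** (1994) 241.

[10] U. Bengtzelius, W. Götze and A. Sjölander, *J. Phys. C* **17** (1984) 5915; E. Leutheusser, *Phys. Rev. A* **29** (1984) 2765.

[11] W. Götze and L. Sjögren, *J. Math. Anal. Appl.* **195** (1995) 230; for mixtures, T. Franosch and Th. Voigtmann, *J. Stat. Phys.* **109** (2002) 237.

[12] V. Kalashnikov, *Geometric Sums: Bounds for Rare Events with Applications* (Kluwer, 1997).

[13] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Chapter 7, in particular Theorem 7.3.
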